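\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\tRic}{\widetilde{\operatorname{Ric}}}
\newcommand{\tHess}{\widetilde{\operatorname{Hess}}\,}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title[A Short Proof of the Sharp Spectral Gap Estimate]{A Short Proof of the Sharp Spectral Gap Estimate under Integral Ricci Curvature Bounds}
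\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C40, 35P15}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the spectral gap estimate of Ramos Oliv\'e, Seto and Tuerkoen for compact manifolds with small integral Ricci curvature. A conformal change, obtained from a linear equation, reduces the estimate to a second variation along one geodesic. The proof allows a convex boundary and gives an error linear in the integral curvature.
\end{abstract}
\maketitle

\section{Introduction}
Consider a compact connected Riemannian manifold $(M,g)$ of dimension $n\ge2$ whose boundary is either empty or convex and of class $C^2$. We write $\lambda_1(M)$ for the smallest $\lambda>0$ such that
\[
\Delta u+\lambda u=0\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M
\]
has a nonzero solution, where $\nu$ is the outward normal. Two classical lower bounds are $nK$ when $\Ric\ge(n-1)K>0$, due to Lichnerowicz \cite{Lic}, and $\pi^2/\diam(M)^2$ when $\Ric\ge0$, due to Zhong and Yang \cite{ZY}. Both are cases of a comparison theorem of Kr\"oger \cite{Kro} and Bakry and Qian \cite{BQ}. To state it, let $c(t)$ be $\cos(\sqrt Kt)$, $1$ or $\cosh(\sqrt{-K}t)$ according as $K$ is positive, zero or negative.

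\begin{thmx}\label{thm:BQ}
If $\Ric\ge(n-1)K$ and $\diam(M)\le D$, then $\lambda_1(M)$ is at least the first positive eigenvalue $\lambda_1(n,K,D)$ of the problem
\begin{equation}\label{eq:model}
w''+(n-1)\frac{c'}{c}\,w'+\lambda w=0\ \text{ on }\left[-\tfrac D2,\tfrac D2\right],\qquad w'\left(\pm\tfrac D2\right)=0.
\end{equation}
\end{thmx}

As usual, $\lambda_1(n,K,D)$ means $nK$ when $K>0$ and $D\ge\pi/\sqrt K$.

Our subject is the integral curvature version of Theorem \ref{thm:BQ}. Let $\rho_K$ be the smallest nonnegative function with $\Ric\ge\big((n-1)K-\rho_K\big)g$, and put
\[
\kappa(p,K)=\left(\frac1{\vol(M)}\int_M\rho_K^p\,dV\right)^{1/p}.
\]
For $p>\frac n2$ and small $\kappa(p,K)$, Aubry \cite{Aub} extended the Lichnerowicz bound, and Ramos Oliv\'e, Seto, Wei and Zhang \cite{RSWZ} extended the Zhong--Yang bound; see Rose and Wei \cite{RW} for Kato conditions. The extension of Theorem \ref{thm:BQ} was conjectured in \cite{RSWZ} and proved by Ramos Oliv\'e, Seto and Tuerkoen \cite{RST}. We give a new proof of their theorem, in the following quantitative form. Here $K_-=\max\{-K,0\}$.

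\begin{theorem}\label{thm:main}
Let $n\ge2$, $p>\frac n2$, $K\in\mathbb R$ and $D>0$. There is $C=C(n,p,K_-D^2)$ such that every $M$ as above with $\diam(M)\le D$ satisfies
\begin{equation}\label{eq:main}
\lambda_1(M)\ge\big(1-CD^2\kappa(p,K)\big)\,\lambda_1(n,K,D).
\end{equation}
In particular, if $\alpha\in(0,1)$ and $\kappa(p,K)<\eps_0:=(1-\alpha)/(CD^2)$, then $\lambda_1(M)\ge\alpha\lambda_1(n,K,D)$.
\end{theorem}

\begin{remark}
The last assertion is the main theorem of \cite{RST}, where the fixed constant $K$ is not listed among the arguments of $\eps_0$. For $K\ge0$ our $\eps_0$ depends only on $n,p,\alpha,D$. For $K<0$ some dependence on $K$ is unavoidable; see Remark \ref{rem:K}.
\end{remark}

The proof in \cite{RST} is a gradient comparison, in which the curvature error is absorbed by an auxiliary function of the type introduced by Zhang and Zhu \cite{ZZ}. It requires a model solution with the same range as the eigenfunction. This in turn requires a comparison of maxima, a study of asymmetric models with perturbed parameters, and Aubry's estimate. Guo \cite{Guo} follows the same plan for nearly Einstein manifolds. Seto \cite{Set}, who treats the $p$-Laplacian on closed manifolds with $K=0$, replaces the auxiliary function by a linear elliptic estimate, but still compares gradients and matches ranges.

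We use the auxiliary function as a conformal factor instead. It is an explicit function of the solution of $f-\Delta f=V$, where $V$ is a smooth majorant of $\rho_K$. In the new metric we maximize $u(y)-u(x)$ divided by $w^{1-\delta}$ of half the distance from $x$ to $y$, where $w$ is the eigenfunction of \eqref{eq:model}. The exponent $1-\delta$ keeps the maximum off the diagonal and absorbs the remaining error. Thus \eqref{eq:model} is the only model that appears, and there is no gradient estimate, matching of ranges or Moser iteration. Neither Theorem \ref{thm:BQ} nor any other eigenvalue estimate on manifolds is used.

The two main tools have been used before. Carron, Mondello and Tewodrose \cite{CMT} converted Kato bounds into pointwise Bakry--\'Emery bounds by such a conformal change (a time change), using the transformation rule of Sturm \cite{Stu}. Bormann and Tewodrose \cite{BT} extended this to manifolds with boundary and deduced a Neumann spectral gap bound. The two-point argument is that of Andrews and Clutterbuck \cite{AC}, in the elliptic form of Ni \cite{Ni} and Zhang and Wang \cite{ZW}; see also \cite{AN} for operators with drift and \cite{CW} for the earlier coupling method.

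\subsection{Overview of the Paper}
Section \ref{sec:prelim} sets up notation and constructs the conformal factor. Section \ref{sec:curv} estimates the second variation of length in the new metric, and Section \ref{sec:two} contains the maximum principle. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Appendix \ref{app} proves the rough isoperimetric inequality that is used to bound $f$.

\section{Notation and Preliminaries}\label{sec:prelim}
Since \eqref{eq:main} is scale invariant, we take $D=1$. We abbreviate
\[
\kappa=\kappa(p,K),\qquad \Lambda=\lambda_1(n,K,1),\qquad k=\sqrt{K_-}.
\]
All constants depend only on $n,p,k$, and $C$ may change from line to line. The measures $\mu$ and $\sigma$ are the volume and the hypersurface area of $g$, each divided by $\vol(M)$. Norms refer to $\mu$.

We may assume that $\partial M$, if nonempty, is smooth and strictly convex. Indeed, choose a smooth function $b<0$ with $\partial_\nu b>0$. For $\eta>0$, the metric $e^{2\eta b}g$ has strictly convex boundary and diameter less than $1$. Approximating a defining function of $\partial M$ in $C^2$ gives smooth subdomains with the same two properties, which are images of $M$ under maps $C^1$-close to the identity. Both $\lambda_1$ and $\kappa$ converge under these approximations, so \eqref{eq:main} passes to the limit.

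Under this assumption, solutions of Neumann problems with smooth data are smooth up to the boundary. We also have the standard consequence of strict convexity:
\begin{itemize}
\item[(G)] Every shortest path is a geodesic. It can meet $\partial M$ only at its endpoints, and does so transversally.
\end{itemize}

\subsection{The one-dimensional model}
Put $R=\frac12$ if $K\le\pi^2$ and $R=\pi/(2\sqrt K)$ otherwise. Let $w$ be the model eigenfunction for $\Lambda$. We can choose its sign so that
\begin{equation}\label{eq:w}
w(0)=0,\qquad w'>0\ \text{ on }[0,R).
\end{equation}
For $K\ge\pi^2$ this is clear, as $w=\sin(\sqrt Kt)$. Otherwise $w$ has exactly one zero by Sturm--Liouville theory, so by symmetry it is odd, and we take it positive on $(0,R]$. Then $(c^{n-1}w')'=-\Lambda c^{n-1}w<0$ there, and $w'(R)=0$ gives \eqref{eq:w}.

\subsection{The auxiliary function}
The integral curvature hypothesis enters through the following inequality, proved in Appendix \ref{app}.

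\begin{proposition}\label{prop:iso}
There are $\eps_1,m_0,C>0$ with the following property. Suppose $\kappa\le\eps_1$. If $\Omega\subset M$ is open, $\mu(\Omega)\le m_0$, and $\Sigma=\partial\Omega\setminus\partial M$ is a smooth hypersurface, then
\[
\mu(\Omega)^{1-1/n}\le C\sigma(\Sigma).
\]
\end{proposition}

\begin{lemma}\label{lem:h}
There is $C_1>0$ such that, if $\kappa<\eps\le\eps_1$ and $\delta=C_1\eps$, then some $h\in C^\infty(M)$ with $\partial_\nu h=0$ satisfies
\begin{equation}\label{eq:h}
-4n\delta\le h\le-3n\delta,\qquad \Delta h+\frac{|\nabla h|^2}{2\delta}\le\delta-\rho_K.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth $V\ge\rho_K$ with $\|V\|_p\le\eps$, and solve
\[
f-\Delta f=V,\qquad\partial_\nu f=0.
\]
Then $f\ge0$ and $\int f\,d\mu=\int V\,d\mu\le\eps$. Hence $m(t):=\mu\{f>t\}\le m_0$ for $t\ge\eps/m_0$. We bound $f$ by the classical level set argument (cf.\ \cite{Tal}). At a regular value $t\in(\eps/m_0,\max f)$, the divergence theorem and the coarea formula give
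\[
\int_{\{f=t\}}|\nabla f|\,d\sigma=\int_{\{f>t\}}(V-f)\,d\mu\le\eps m^{1-1/p},\qquad
\int_{\{f=t\}}\frac{d\sigma}{|\nabla f|}=-m'.
\]
By Proposition \ref{prop:iso} and Cauchy--Schwarz, $m^{2-2/n}\le-C\eps\,m^{1-1/p}m'$. With $\beta=\frac2n-\frac1p>0$, this says $1\le-C\eps\,(m^\beta)'$. Almost every $t$ is a regular value, and $m^\beta$ is nonincreasing with values in $[0,1]$. Integrating in $t$ therefore gives $\max f\le\eps/m_0+C\eps=:C_1\eps$.

Now $0\le f\le\delta$, and we set
\[
h=2\delta\log(1+f/\delta)-4n\delta.
\]
The bounds on $h$ and the boundary condition are immediate, and
\[
\Delta h+\frac{|\nabla h|^2}{2\delta}=\frac{2\delta}{\delta+f}\,(f-V)\le\delta-V.\qedhere
\]
\end{proof}

We decrease $\eps_1$ so that always $\delta\le\frac1{4n}$. In the next two sections $\eps$, $\delta$ and $h$ are as in Lemma \ref{lem:h}.

\section{Curvature Comparison}\label{sec:curv}
Let $\tg=e^{2h}g$, and mark its geometric quantities with a tilde. Since $\partial_\nu h=0$, the boundary is strictly convex for $\tg$, so (G) holds for $\tg$ too. For a unit speed $\tg$-geodesic $\gamma:[-s,s]\to M$, write $h',h''$ for the derivatives of $h\circ\gamma$, and set
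\[
I(\gamma)=\int_{-s}^s\Big((n-1)(c')^2-\tRic(\gamma',\gamma')\,c^2\Big)dt-(n-2)\big[h'c^2\big]_{-s}^s.
\]
Complete $\gamma'$ to a parallel orthonormal frame $e_1,\dots,e_{n-1},e_n=\gamma'$ for $\tg$. The integral in $I(\gamma)$ is the sum of the second derivatives of length at $r=0$ for the variations
\begin{equation}\label{eq:var}
\gamma_r(t)=\widetilde{\exp}_{\gamma(t)}\big(r\,c(t)e_i(t)\big),\qquad i=1,\dots,n-1.
\end{equation}

\begin{proposition}\label{prop:index}
There is a constant $B\ge0$, which can be taken to be $0$ when $K\ge1$, such that for $0<s\le R$,
\[
I(\gamma)<2(n-1)c(s)c'(s)+2B\delta\,c(s)^2.
\]
\end{proposition}

\begin{proof}
The conformal change formulas \cite[Theorem 1.159]{Bes} give
\begin{align*}
\tRic&=\Ric-(n-2)(\Hess h-dh\otimes dh)-\big(\Delta h+(n-2)|\nabla h|^2\big)g,\\
\tHess h&=\Hess h-2\,dh\otimes dh+|\nabla h|^2g.
\end{align*}
Hence $\tRic+(n-2)\tHess h=\Ric-(\Delta h)g-(n-2)\,dh\otimes dh$. We evaluate this on $\gamma'$, noting that $g(\gamma',\gamma')=e^{-2h}$ and $e^{-2h}|\nabla h|^2\ge(h')^2$. By \eqref{eq:h} and $\delta\le\frac1{4n}$,
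\[
\tRic(\gamma',\gamma')+(n-2)h''\ge(n-1)e^{-2h}(K-\delta)+\frac{(h')^2}{4\delta}.
\]
In $I(\gamma)$, write $[h'c^2]_{-s}^s=\int_{-s}^s(h''c^2+2h'cc')\,dt$ and use
\[
2(n-2)|h'cc'|\le\frac{(h')^2c^2}{4\delta}+4n(n-1)\delta\,(c')^2.
\]
The terms containing $h'$ cancel, and we are left with
\begin{equation}\label{eq:I}
I(\gamma)\le(n-1)\int_{-s}^s\Big((1+4n\delta)(c')^2-e^{-2h}(K-\delta)c^2\Big)dt.
\end{equation}
We compare this with $\int_{-s}^s\big((c')^2-Kc^2\big)dt=2c(s)c'(s)$, which holds because $c''=-Kc$.

If $K<1$, then $|K|$, $c$, $1/c$ and $|c'|$ are at most $C$ on $[-\frac12,\frac12]$, and $|e^{-2h}-1|\le C\delta$. The two integrals thus differ by at most $C\delta\,c(s)^2$, and the claim follows.

If $K\ge1$, then $e^{-2h}(K-\delta)\ge(1+6n\delta)(1-\delta)K>(1+4n\delta)K$. So \eqref{eq:I} gives $I(\gamma)<2(n-1)(1+4n\delta)c(s)c'(s)$, which suffices since $c(s)c'(s)\le0$.
\end{proof}

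\begin{corollary}\label{cor:diam}
The diameter of $(M,\tg)$ is less than $2R$.
\end{corollary}

\begin{proof}
If $K\le\pi^2$, then $2R=1$, and the claim follows from $h<0$. Otherwise $c(\pm R)=0$, and we argue as in Myers' theorem. If $\gamma:[-R,R]\to M$ were minimizing, the variations \eqref{eq:var} would fix its endpoints and, by (G), stay in $M$ for small $r$. Then $I(\gamma)\ge0$, contrary to Proposition \ref{prop:index}.
\end{proof}

\section{Two-Point Comparison}\label{sec:two}
Consider the operator
\[
Lu=e^{-2h}\Delta u=\tilde\Delta u-(n-2)\,\tg(\tilde\nabla h,\tilde\nabla u).
\]
With Neumann conditions it is self-adjoint in $L^2(e^{2h}\mu)$. Its first positive eigenvalue is
\begin{equation}\label{eq:rayleigh}
\tilde\lambda=\min_{u\text{ nonconstant}}\ \frac{\int_M|\nabla u|^2\,d\mu}{\min_{a\in\mathbb R}\int_M(u-a)^2e^{2h}\,d\mu}.
\end{equation}

\begin{theorem}\label{thm:two}
We have $\tilde\lambda\ge(1-\delta)\big(\Lambda-\frac14B^2\delta\big)$.
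\end{theorem}

\begin{proof}
Let $u$ be an eigenfunction for $\tilde\lambda$ and let $\varphi=w^{1-\delta}$. By \eqref{eq:w}, $\varphi$ and $\varphi'$ are positive on $(0,R)$, and $t/\varphi(t)\to0$ as $t\to0^+$. By Corollary \ref{cor:diam}, the quotient
\[
\frac{u(y)-u(x)}{2\varphi\big(\tilde d(x,y)/2\big)}
\]
is defined for all $x\ne y$. It tends to $0$ at the diagonal because $u$ is Lipschitz. It therefore attains a positive maximum at some pair $x\ne y$, and we scale $u$ so that this maximum is $1$.

Let $\gamma:[-s,s]\to M$ be a unit speed minimizing $\tg$-geodesic from $x$ to $y$, so that $0<s<R$. Let $\gamma_r$ be any variation of $\gamma$ in $M$, with $\tg$-length $\ell(r)$. Since $\varphi$ is increasing,
\[
F(r):=u(\gamma_r(s))-u(\gamma_r(-s))-2\varphi\big(\ell(r)/2\big)\le0=F(0).
\]

\textbf{Step 1.} \emph{First variation.} Suppose $y\in\partial M$, and push $\gamma$ inward near $y$, moving $y$ along the inward normal. Then $u(\gamma_r(s))$ is stationary by the Neumann condition, while $\ell'(0)<0$ by the transversality in (G). So $F'(0)>0$, which is impossible. The same applies to $x$. Thus $\gamma$ lies in the interior, and $F'(0)=0$ for every variation. This means
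\begin{equation}\label{eq:first}
\tilde\nabla u(x)=\varphi'(s)\gamma'(-s),\qquad\tilde\nabla u(y)=\varphi'(s)\gamma'(s).
\end{equation}

\textbf{Step 2.} \emph{Second variation.} Write $u_{ii}=\tHess u(e_i,e_i)$. For $\gamma_r(t)=\gamma\big((1+r/s)t\big)$ we have $\ell(r)=2s+2r$, and $F''(0)\le0$ reads
\[
u_{nn}(y)-u_{nn}(x)\le2\varphi''(s).
\]
For the $i$th variation in \eqref{eq:var}, of length $\ell_i(r)$, we have $\ell_i'(0)=0$, and $F''(0)\le0$ reads
\[
u_{ii}(y)-u_{ii}(x)\le\frac{\varphi'(s)}{c(s)^2}\,\ell_i''(0).
\]
Add these $n$ inequalities, and evaluate the first order term of $L$ by \eqref{eq:first}. The result is
\[
-2\tilde\lambda\,\varphi(s)=Lu(y)-Lu(x)\le2\varphi''(s)+\frac{\varphi'(s)}{c(s)^2}\,I(\gamma).
\]
Put $\xi=w'(s)/w(s)$. Proposition \ref{prop:index} and the equation for $w$ now give, at the point $s$,
\[
\tilde\lambda\ge-\frac1\varphi\left(\varphi''+(n-1)\frac{c'}{c}\varphi'+B\delta\varphi'\right)
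=(1-\delta)\big(\Lambda+\delta\xi^2-B\delta\xi\big).
\]
Since $\xi^2-B\xi\ge-\frac14B^2$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\kappa\ge\eps_1$, then \eqref{eq:main} is trivial once $C\ge1/\eps_1$. Otherwise take $\eps\in(\kappa,\eps_1]$, and let $\delta=C_1\eps$ and $h$ be given by Lemma \ref{lem:h}. Since $e^{2h}\ge e^{-8n\delta}$, formula \eqref{eq:rayleigh} and Theorem \ref{thm:two} yield
\[
\lambda_1(M)\ge e^{-8n\delta}\tilde\lambda\ge e^{-8n\delta}(1-\delta)\big(\Lambda-\tfrac14B^2\delta\big).
\]
If $K\ge1$, then $B=0$. If $K<1$, then comparing the Rayleigh quotient of \eqref{eq:model} with the unweighted one gives $\Lambda\ge\pi^2(\min c/\max c)^{n-1}\ge1/C$, with extrema taken over $[-\frac12,\frac12]$. In either case $\lambda_1(M)\ge(1-C\eps)\Lambda$. Letting $\eps$ decrease to $\kappa$ proves \eqref{eq:main}.
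\end{proof}

\begin{remark}\label{rem:K}
No threshold $\eps_0$ works uniformly as $K=-k^2\to-\infty$. Let $g_0$ be a flat metric on $\mathbb T^{n-1}$, and give $M=[-1,1]\times\mathbb T^{n-1}$ the metric $dt^2+\eta^2e^{-2k\cos\pi t}g_0$, with $\eta=\eta(k)$ so small that $\diam(M)\le3$. The boundary is totally geodesic, and
\[
\Ric\ge-(n-1)\pi^2\big(k^2\sin^2\pi t+k\big).
\]
So $\rho_K=O(k^2)$, and for large $k$ it vanishes on a fixed neighborhood of $t=\pm1$. The rest of $M$ has exponentially small relative volume, whence $\kappa(p,K)\to0$. The test function $\max\{-1,\min\{kt,1\}\}$ shows that $\lambda_1(M)=O(k^2e^{-2(n-1)k})$. On the other hand, the comparison of Rayleigh quotients used above gives $\lambda_1(n,K,3)\ge e^{-3(n-1)k/2}$. Thus $\lambda_1(M)/\lambda_1(n,K,3)\to0$.
\end{remark}

\appendix
\section{An isoperimetric inequality for small sets}\label{app}
Inequalities like Proposition \ref{prop:iso} go back to Gallot \cite{Gal} for closed manifolds; see also \cite{PS,DWZ}. For convex boundary, \cite{RST} uses a lemma of Gromov, volume doubling and a covering argument. We count pairs of points directly, in the spirit of Gromov's lemma \cite{Gro} and of the segment inequality \cite{CC,Che}. Only the metric $g$ is used here.

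In polar coordinates about an interior point, write $d\mu=\A(r,\theta)\,dr\,d\theta$. Each ray is followed until its cut point or the boundary, so $r\le1$. By (G), these coordinates cover almost all of $M$. Put
\[
a=e^{-(n-1)kr}\A,\qquad\psi=\Big(\partial_r\log a-\frac{n-1}{r}\Big)_+,
\]
and note that $a\le\A\le Ca$. The first inequality below is the mean curvature estimate of Petersen and Wei \cite{PW}, whose short proof we include.

\begin{lemma}\label{lem:density}
We have $\iint\psi^{2p}\A\,dr\,d\theta\le C\kappa^p$. Moreover, for $0<r\le s$ on any ray,
\begin{equation}\label{eq:density}
\A(s)\le C\Big(\frac sr\Big)^{n-1}\A(r)+C(s-r)^{2p-1}\int_r^s\psi^{2p}\A\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The function $H=\partial_r\log\A$ satisfies the Riccati inequality $H'+\frac{H^2}{n-1}\le(n-1)k^2+\rho_K$. Where $\psi>0$ we have $H=\psi+(n-1)(k+\frac1r)$. Hence, almost everywhere,
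\[
\psi'+\frac{\psi^2}{n-1}+\frac{2\psi}r\le\rho_K,\qquad a'\le\Big(\psi+\frac{n-1}r\Big)a.
\]
Since $2(2p-1)\ge n-1$, these imply
\[
(\psi^{2p-1}a)'\le(2p-1)\rho_K\psi^{2p-2}a-\frac{2p-n}{n-1}\,\psi^{2p}a.
\]
The function $\psi^{2p-1}a$ is nonnegative and vanishes at $r=0$. Integration and H\"older's inequality therefore give $\int_0^s\psi^{2p}a\le C\int_0^s\rho_K^pa$. Integrating in $\theta$ proves the first claim.

Next, $Z=(a/r^{n-1})^{1/(2p)}$ satisfies $Z'\le\psi Z$. With $q=\frac{n-1}{2p-1}<1$, H\"older's inequality gives
\[
Z(s)\le Z(r)+\Big(\int_r^s\psi^{2p}a\,d\tau\Big)^{\frac1{2p}}\Big(\int_r^s\tau^{-q}\,d\tau\Big)^{1-\frac1{2p}}.
\]
The last integral is at most $s^{-q}(s-r)/(1-q)$. Raising to the power $2p$ and multiplying by $s^{n-1}$, we obtain \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $m=\mu(\Omega)>0$ and $0<t\le\frac12$. Almost every pair $(x,y)$ is joined by a unique minimizing geodesic. Let $z$ be its point at distance $t\,d(x,y)$ from $x$. We split $\Omega\times M$ according to whether $z\in\Omega$.

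First fix $x$ and use polar coordinates about it. If $y=(s,\theta)$, then $z=(ts,\theta)$. Lemma \ref{lem:density} with $r=ts$ gives
\begin{equation}\label{eq:in}
\mu\{y:z\in\Omega\}\le Ct^{1-n}\iint(\mathbf 1_\Omega\A)(ts,\theta)\,ds\,d\theta+C\kappa^p\le Ct^{-n}m+C\kappa^p.
\end{equation}

Now fix $y$ and use polar coordinates about it. If $x=(s,\theta)\in\Omega$ and $z=((1-t)s,\theta)\notin\Omega$, then $(r,\theta)\in\Sigma$ for some $r\in[(1-t)s,s]$. Here $s/r\le2$ and $s-r\le t$, so \eqref{eq:density} gives
\[
\A(s,\theta)\le C\sum_{\substack{r\in[s-t,s]\\(r,\theta)\in\Sigma}}\A(r,\theta)+Ct^{2p-1}\int_{(s-t)_+}^s\psi^{2p}\A\,d\tau.
\]
Integration in $s$ produces a factor $t$ in both terms. Moreover, the area formula for the radial projection of $\Sigma$ gives $\int\sum_{r:(r,\theta)\in\Sigma}\A(r,\theta)\,d\theta\le\sigma(\Sigma)$. Hence
\begin{equation}\label{eq:out}
\mu\{x\in\Omega:z\notin\Omega\}\le Ct\,\sigma(\Sigma)+Ct^{2p}\kappa^p.
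\end{equation}

Integrate \eqref{eq:in} over $x\in\Omega$ and \eqref{eq:out} over $y\in M$, and add. As $t^{2p}\le t^n$, there is a constant $C_0$ with
\[
m\le C_0\big(t^{-n}m^2+(m+t^n)\kappa^p+t\,\sigma(\Sigma)\big).
\]
Take $t=(4C_0m)^{1/n}$, which is at most $\frac12$ when $m\le m_0:=2^{-n-2}/C_0$. Choose $\eps_1$ so that $C_0(1+4C_0)\eps_1^p\le\frac14$. The first two terms on the right then contribute at most $m/4$ each, and so $m\le2C_0(4C_0m)^{1/n}\sigma(\Sigma)$.
\end{proof}

\end{document}
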